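\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\let\ge\geqslant
\let\le\leqslant

\title[Gravity waves of extreme form have no cusps]{An elementary proof that gravity waves of extreme form have no cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35B65, 76B15}

\begin{document}

\begin{abstract}
Du, Pu and Yang recently answered two questions of V\u{a}rv\u{a}ruc\u{a} and
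Weiss by proving that variational solutions of the gravity water wave problem
have no cusps at stagnation points, in any dimension and for any continuous
vorticity, under the usual growth condition on the gradient. Their proof uses
sets of finite perimeter and a sharp weighted isoperimetric inequality. We give
a short, self-contained proof of their density estimate that uses neither.

We insert one explicit vector field, built from the Newtonian potential of the
positive phase, into the domain variation identity. The resulting estimate
needs no smallness condition on the radius.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.introduction}

Steady water waves under gravity lead to the free boundary problem
\begin{equation}\label{eq.problem}
\left\{
\begin{aligned}
\Delta u&=-f(u)\quad&&\text{in }\Omega\cap\{u>0\},\\
|\nabla u|^2&=x_n\quad&&\text{on }\Omega\cap\partial\{u>0\}.
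\end{aligned}
\right.
\end{equation}
Here \(n\ge2\), the bounded open set \(\Omega\subset\R^n\) intersects
\(\{x_n=0\}\), and \(f\) is continuous. For \(n=2\), one reads \(u\) as a stream
function and \(f\) as the vorticity. The free boundary points on \(\{x_n=0\}\)
are the stagnation points. Stokes \cite{Sto80} predicted that the surface has a
corner of \(120^\circ\) at such a point. For symmetric monotone waves this was
confirmed in \cite{AFT82,Plo82}, and \cite{Var09} treats waves with vorticity.

V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW11,VW12} dispensed with symmetry and
monotonicity. Assuming the growth condition
\begin{equation}\label{eq.growth}
|\nabla u|^2\le C_0x_n^+\quad\text{locally in }\Omega\cap\{u>0\},
\end{equation}
where \(C_0>0\) and \(x_n^+=\max\{x_n,0\}\), they sorted the stagnation points
\(x^0\) by the value of the weighted density
\begin{equation}\label{eq.density}
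M_{x^0}(0^+)=\lim_{r\to0^+}r^{-n-1}\int_{B_r(x^0)}x_n^+\chi_{\{u>0\}}\dd x .
\end{equation}
The value zero corresponds to a \emph{cusp}. They ruled it out for planar weak
solutions with \(f=0\) and \(C_0=1\) \cite[Lemma~4.4]{VW11}, and McCurdy
\cite{McC25} later allowed any \(C_0\). The case \(n\ge3\) was left open in
\cite[p.~380]{VW11}, and the case \(f\not\equiv0\) in \cite[p.~872]{VW12}.

Both cases were settled by Du, Pu and Yang \cite[Theorem~I]{DPY26}, who bounded
\eqref{eq.density} from below in terms of \(n\) and \(C_0\). They show that
\(\Delta u+f(u)\chi_{\{u>0\}}\) is a nonnegative measure which dominates a
weighted perimeter of \(\{u>0\}\). They then cut the positive phase along
spheres and hyperplanes by means of \(BV\) traces, apply the weighted
isoperimetric inequality of \cite{CR13,CRS16}, and absorb the vorticity with a
second geometric inequality. This yields a differential inequality for a
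weighted volume. The same steps are carried out in the plane in
\cite[Section~6]{DYZ26}, where \eqref{eq.growth} is also shown to hold
automatically if \(n=2\) and \(f=0\).

In this paper we prove the theorem of \cite{DPY26} by integration by parts,
without measures, perimeters, traces, or any isoperimetric or Sobolev
inequality. Let \(A\) be the part of the positive phase in a ball, and let
\(\rho\) be the radius of a ball with the same volume as \(A\). The gradient of
the Newtonian potential of \(A\) has divergence one in \(A\) and length at most
\(\rho\). After we add \(2\rho e_n\), it can be damped linearly to zero across
the strip \(\{0<x_n<\rho\}\) without lowering its divergence in \(A\). This
makes it a suitable test field for the degenerate problem \eqref{eq.problem}.
Multiplying it by the cutoff \((s-|x|)^+\) gives a differential inequality at
once, and the vorticity term needs no absorption.

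Several ideas come from earlier work. The plan of playing the flux of
\(\nabla u\) against the volume of the positive phase is that of \cite{DPY26}.
For classical solutions of the nondegenerate Bernoulli problem, a density
estimate of this kind appears in \cite[Section~3]{CFFS25}. Our
Lemma~\ref{lem.test} is a test-function form of
\cite[Lemmas~3.4 and~3.5]{DPY26}, and its proof uses the same cutoff in \(u\);
see also the perimeter bound of Kriventsov and Weiss \cite[Section~3.2]{KW23}.
Obtaining isoperimetric information from a bounded field with large divergence
is classical (see \cite{Gro86} and \cite{GGS17}), and so is the bound on the
Newtonian field \cite[Lemma~7.12]{GT01}. Our contribution is the damped field of
Lemma~\ref{lem.field} and its direct use as a test field.

Section~\ref{sec.main} contains the definitions and the statement.
Section~\ref{sec.preliminaries} proves the two lemmas, and
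Section~\ref{sec.proof} combines them.

\section{Main results}\label{sec.main}

Let \(F(s)=\int_0^sf(t)\dd t\). We write \(|A|\) for the Lebesgue measure of
\(A\), and \(\omega_k\) for the volume of the unit ball of \(\R^k\).

\begin{definition}[Variational solutions, {\cite[Definition~3.1]{VW12}}]
A \emph{variational solution} of \eqref{eq.problem} is a nonnegative function
\(u\in W^{1,2}_{\rm loc}(\Omega)\cap C^0(\Omega)\cap C^2(\Omega\cap\{u>0\})\)
which vanishes in \(\Omega\cap\{x_n\le0\}\) and satisfies
\begin{equation}\label{eq.stationarity}
\int_\Omega\bigl(L\phi+\chi_{\{u>0\}}\Div(x_n\phi)\bigr)\dd x=0
\quad\text{for all }\phi\in C_c^1(\Omega;\R^n),
\end{equation}
where
\[
L\phi:=\bigl(|\nabla u|^2-2F(u)\bigr)\Div\phi-2\nabla uD\phi\nabla u .
\]
\end{definition}

\begin{definition}[Stagnation points and cusps]
We put \(\mathcal S^u=\Omega\cap\partial\{u>0\}\cap\{x_n=0\}\) and
\(\mathcal C^u=\{x^0\in\mathcal S^u:M_{x^0}(0^+)=0\}\).
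\end{definition}

Given a ball \(B_R(x^0)\Subset\Omega\) on which \eqref{eq.growth} holds, let
\begin{equation}\label{eq.M0}
M_0=\max\Bigl\{f^+(s):0\le s\le\tfrac23\sqrt{C_0}R^{3/2}\Bigr\},
\qquad f^+=\max\{f,0\}.
\end{equation}

\begin{maintheorem}\label{thm.main}
Let \(u\) be a variational solution of \eqref{eq.problem} in dimension
\(n\ge2\). Suppose that \(x^0\in\mathcal S^u\), that \(B_R(x^0)\Subset\Omega\),
and that \eqref{eq.growth} holds a.e.\ in \(B_R(x^0)\). For \(0<r<R\) set
\[
K=1+C_0+\sqrt{C_0}M_0\sqrt r,\qquad
\theta=(2n+1)^{-2n-1}(3K)^{-2n}.
\]
Then
\begin{equation}\label{eq.main}
r^{-n-1}\int_{B_r(x^0)}x_n^+\chi_{\{u>0\}}\dd x
\ge\frac{\omega_n^2}{4\omega_{n-1}}\,\theta^2 .
\end{equation}
In particular, for some \(c(n,C_0)>0\) and all \(0<r<R\) with
\(\sqrt{C_0}M_0\sqrt r<1\),
\begin{equation}\label{eq.DPY}
r^{-n-1}\int_{B_r(x^0)}x_n^+\chi_{\{u>0\}}\dd x
\ge c(n,C_0)\Bigl(1-\tfrac23\sqrt{C_0}M_0\sqrt r\Bigr)^{2n+1}.
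\end{equation}
Hence \(\mathcal C^u=\varnothing\) whenever \eqref{eq.growth} holds locally in
\(\Omega\).
\end{maintheorem}

\begin{remark}
The last two assertions are \cite[Theorem~I]{DPY26}. Estimate \eqref{eq.main}
also covers the radii excluded there. We have not tried to optimize the
constant, and the sharp isoperimetric inequality used in \cite{DPY26} gives a
larger value of \(c(n,C_0)\).
\end{remark}

\begin{remark}
The limit \eqref{eq.density} exists by \cite[Lemma~4.4]{VW12}. We do not need
this fact, since \eqref{eq.DPY} bounds the lower limit.
\end{remark}

A point of \(\Omega\cap\{x_n=0\}\) that is not in \(\mathcal S^u\) has a
neighborhood on which \(u=0\). So the theorem has the following consequence,
also noted in \cite{DPY26}.

\begin{corollary}
If a variational solution \(u\) satisfies \eqref{eq.growth} near
\(x^0\in\Omega\cap\{x_n=0\}\) and \(M_{x^0}(0^+)=0\), then \(u\) vanishes near
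\(x^0\).
\end{corollary}

\section{Preliminaries}\label{sec.preliminaries}

From now on the hypotheses of Theorem~\ref{thm.main} are in force. We translate
horizontally so that \(x^0=0\), and write \(B_r=B_r(0)\) and
\[
E=B_R\cap\{u>0\}.
\]
This is an open subset of \(\{x_n>0\}\) on which
\(|\nabla u|\le\sqrt{C_0x_n}\). Integrating upwards from the nearest zero of
\(u\) below a point of \(E\) gives \(u\le\frac23\sqrt{C_0}x_n^{3/2}\). Thus
\(f(u)\le M_0\) in \(E\).

Both \(\nabla u\) and \(F(u)\) are bounded in \(B_R\) and vanish a.e.\ on
\(\{u=0\}\). By mollification, \eqref{eq.stationarity} therefore gives
\begin{equation}\label{eq.E}
\int_E\Div(x_n\phi)\dd x=-\int_EL\phi\dd x
\end{equation}
for every Lipschitz field \(\phi\) with compact support in \(B_R\). If the
support lies in \(E\), the left side is zero, so
\begin{equation}\label{eq.interior}
0=\int_EL\phi\dd x=2\int_E\bigl(\Delta u+f(u)\bigr)\nabla u\cdot\phi\dd x,
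\end{equation}
the second equality being an integration by parts. Hence \(-\Delta u=f(u)\) on
\(E\cap\{\nabla u\ne0\}\), and by continuity on its closure in \(E\). On the
remaining open part of \(E\) we have \(\nabla u=0\), and so \(\Delta u=0\). In
both cases,
\begin{equation}\label{eq.laplacian}
-\Delta u\le M_0\quad\text{in }E.
\end{equation}

The first lemma contains all that we use about \(u\).

\begin{lemma}\label{lem.test}
Let the field \(\phi\) and the function \(\psi\) be Lipschitz with compact
support in \(B_R\), and let \(\sqrt{x_n}\,|\phi|\le\psi\) in \(E\). Then
\[
\int_E\Div(x_n\phi)\dd x
\le\int_E\Bigl(C_0\sqrt{x_n}\,|\nabla\psi|+\sqrt{C_0}M_0\,\psi\Bigr)\dd x .
\]
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing \(\eta\) with \(\eta=0\) on \((-\infty,1]\) and
\(\eta=1\) on \([2,\infty)\), and put \(\eta_\varepsilon=\eta(u/\varepsilon)\).
Then \(\nabla\eta_\varepsilon\) is a nonnegative multiple of \(\nabla u\), so the
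product rule gives
\[
L(\eta_\varepsilon\phi)=\eta_\varepsilon L\phi
-\bigl(|\nabla u|^2+2F(u)\bigr)\nabla\eta_\varepsilon\cdot\phi .
\]
The field \(\eta_\varepsilon\phi\) has compact support in \(E\), so the left side
has integral zero by \eqref{eq.interior}. The function
\(F(u)\nabla\eta_\varepsilon\) vanishes outside
\(\{\varepsilon<u<2\varepsilon\}\). It is bounded uniformly in \(\varepsilon\),
because \(F(s)=O(s)\) as \(s\to0\). Letting \(\varepsilon\to0^+\), we obtain from
dominated convergence and \eqref{eq.E} that
\[
\int_E\Div(x_n\phi)\dd x
=-\lim_{\varepsilon\to0^+}\int_E|\nabla u|^2\,\nabla\eta_\varepsilon\cdot\phi\dd x .
\]
Now \(|\nabla u||\phi|\le\sqrt{C_0}\,\psi\) and
\(|\nabla u||\nabla\eta_\varepsilon|=\nabla u\cdot\nabla\eta_\varepsilon\). So the
last integral is at most \(\sqrt{C_0}\) times
\[
\begin{aligned}
\int_E\psi\,\nabla u\cdot\nabla\eta_\varepsilon\dd x
&=-\int_E\eta_\varepsilon\bigl(\nabla u\cdot\nabla\psi+\psi\Delta u\bigr)\dd x\\
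&\le\int_E\bigl(\sqrt{C_0x_n}\,|\nabla\psi|+M_0\psi\bigr)\dd x
\end{aligned}
\]
in absolute value, where we used \eqref{eq.laplacian}.
\end{proof}

The second lemma provides the test field.

\begin{lemma}\label{lem.field}
Let \(A\subset\R^n\) be open with \(|A|=\omega_n\rho^n\), where
\(0<\rho<\infty\). Let \(g\in C_c^\infty(A)\) with \(0\le g\le1\). There is a
locally Lipschitz field \(Y\) on \(\R^n\) such that
\[
\sqrt{x_n}\,|Y|\le3\sqrt\rho
\quad\text{and}\quad
\Div(x_nY)\ge g
\qquad\text{a.e.\ in }\{x_n>0\}.
\]
\end{lemma}

\begin{proof}
The gradient of the Newtonian potential of \(g\),
\[
Z(x)=\frac1{n\omega_n}\int_A\frac{x-y}{|x-y|^n}\,g(y)\dd y,
\]
is smooth and satisfies \(\Div Z=g\). Since \(|A|=|B_\rho(x)|\) and
\(|x-y|^{1-n}\) is larger inside \(B_\rho(x)\) than outside,
\[
|Z(x)|\le\frac1{n\omega_n}\int_{B_\rho(x)}|x-y|^{1-n}\dd y=\rho .
\]
Define
\[
Y=\frac{Z+2\rho e_n}{\max\{x_n,\rho\}} .
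\]
The numerator has length at most \(3\rho\) and the denominator is at least
\(\sqrt{\rho x_n}\), which gives the first inequality. For \(x_n>\rho\) we have
\(\Div(x_nY)=\Div Z=g\). For \(0<x_n<\rho\) we have
\[
\Div(x_nY)=\frac{x_ng+Z_n+2\rho}{\rho}\ge1\ge g .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

Fix \(0<r<R\). We derive a differential inequality for
\[
I(s)=\int_E(s-|x|)^+\dd x=\int_0^s|E\cap B_t|\dd t,\qquad0\le s\le r,
\]
and integrate it. The function \(I\) is \(C^1\), with \(I(0)=0\) and
\(I'(s)=|E\cap B_s|\). Since \(E\) is open and \(0\in\partial E\), both \(I\) and
\(I'\) are positive on \((0,r]\).

\medskip
\noindent\emph{Step 1. The differential inequality.}
Fix \(0<s\le r\), and let \(A=E\cap B_s\) and \(\zeta=(s-|x|)^+\). Take \(\rho\),
\(g\) and \(Y\) as in Lemma~\ref{lem.field}. Lemma~\ref{lem.test} applies to
\(\phi=\zeta Y\) and \(\psi=3\sqrt\rho\,\zeta\), and gives
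\[
\begin{aligned}
\int_Ag\zeta\dd x
&\le\int_E\zeta\Div(x_nY)\dd x
=\int_E\bigl(\Div(x_n\phi)-x_nY\cdot\nabla\zeta\bigr)\dd x\\
&\le3\sqrt\rho\int_A\Bigl((1+C_0)\sqrt{x_n}\,|\nabla\zeta|
+\sqrt{C_0}M_0\,\zeta\Bigr)\dd x\\
&\le3K\sqrt{\rho r}\,|A| .
\end{aligned}
\]
The last line uses \(x_n\le r\), \(|\nabla\zeta|\le1\) and \(\zeta\le r\) in
\(A\). Letting \(g\) increase to \(\chi_A\), we get
\(I(s)\le3K\sqrt{\rho r}\,I'(s)\). As \(\rho^n=I'(s)/\omega_n\), this reads
\begin{equation}\label{eq.ode}
\omega_n\,I(s)^{2n}\le(3K)^{2n}r^n\,I'(s)^{2n+1}.
\end{equation}

\medskip
\noindent\emph{Step 2. Integration.}
In terms of \(J=I^{1/(2n+1)}\), inequality \eqref{eq.ode} says that
\((J')^{2n+1}\ge\theta\omega_nr^{-n}\) on \((0,r]\). Since \(J(0)=0\), it follows
that \(I(r)=J(r)^{2n+1}\ge\theta\omega_nr^{n+1}\). Therefore
\[
m:=|E\cap B_r|\ge\frac{I(r)}r\ge\theta\omega_nr^n .
\]
Let \(t=m/(2\omega_{n-1}r^{n-1})\). The strip \(B_r\cap\{0<x_n<t\}\) has volume
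at most \(m/2\), so
\[
\int_{E\cap B_r}x_n\dd x\ge\frac{tm}2=\frac{m^2}{4\omega_{n-1}r^{n-1}}
\ge\frac{\omega_n^2}{4\omega_{n-1}}\,\theta^2r^{n+1}.
\]
This is \eqref{eq.main}.

If \(\sqrt{C_0}M_0\sqrt r<1\), then \(K<2+C_0\), and the right side of
\eqref{eq.main} is at least
\[
c(n,C_0):=\frac{\omega_n^2}{4\omega_{n-1}}(2n+1)^{-4n-2}(6+3C_0)^{-4n}.
\]
The factor multiplying \(c(n,C_0)\) in \eqref{eq.DPY} is at most one, so
\eqref{eq.DPY} follows. Letting \(r\to0^+\) shows that
\(x^0\notin\mathcal C^u\). If \eqref{eq.growth} holds locally in \(\Omega\), this
applies at every point of \(\mathcal S^u\), and \(\mathcal C^u=\varnothing\).
\qed

\end{document}
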